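\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{algorithm}[theo]{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The numerical Schottky and inverse Jacobian problems are NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Schottky problem and the inverse Jacobian problem when the genus $g$ is part of the input. We prove that it is NP-hard to decide whether a principally polarized abelian variety, given by a period matrix, lies within distance $\eps$ of a Jacobian or at distance more than $\eps^{3/4}$ from all Jacobians. In particular, it is NP-hard to approximate the distance to the Jacobian locus within a factor $2^{g^k}$, for any fixed $k$. Finding a curve that fits a given approximate period matrix is NP-hard as well.

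The proof is based on a formula, uniform in the genus, for the diagonally dominant period matrices of curves. For exact input, we show that recognizing limits of Jacobians among CM abelian varieties is at least as hard as recognizing the lattice $\Z^g$.
\end{abstract}

\section{Introduction}

Let $\HH_g$ be the Siegel upper half-space, and let $\cJ_g\subset\HH_g$ be the set of period matrices of smooth complex curves of genus $g$, taken with respect to all symplectic bases. The \emph{Schottky problem} asks whether a given $\Omega\in\HH_g$ lies in $\cJ_g$, and the \emph{inverse Jacobian problem} asks for the curve. There are algorithms for Picard curves, due to Koike--Weng \cite{KW} and Lario--Somoza \cite{LS}, for hyperelliptic curves (see Vincent's appendix to \cite{LS}), for curves of genus~4 \cite{CKS}, and a numerical method in arbitrary genus \cite{ACE}. Jacobians have also been characterized in every genus \cite{Krichever,Shiota}. All these methods evaluate theta series in $g$ variables, at a cost that grows at least exponentially with $g$.

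\bigskip
In this paper we show that, unless $\mathrm P=\mathrm{NP}$, no method solves the numerical version of either problem in polynomial time. To our knowledge, no hardness result was known for these problems. A period matrix is normally given up to some error, which we measure with the invariant distance $d$ on $\HH_g$, defined by
\[ ds^2=\tr\bigl(T^{-1}\,d\Omega\,T^{-1}\,d\overline\Omega\bigr),\qquad T=\im\Omega. \]
Since $\cJ_g$ is stable under $\Sp(2g,\Z)$, the number $d(\Omega,\cJ_g)$ depends only on the principally polarized abelian variety defined by $\Omega$.

In Section~\ref{sec:formula} we prove that if the period matrix of a curve has a large, diagonally dominant imaginary part, then its off-diagonal entries are very close to logarithms of cross-ratios, see Theorem~\ref{thm:formula}. Such formulas are classical for degenerating families. What we need is a version that assumes nothing about the curve and is uniform in $g$, see Remark~\ref{rem:classical}.

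In Section~\ref{sec:reduction} we use this formula to encode bin packing in a period matrix, see Algorithm~\ref{alg}. This gives our main result, Theorem~\ref{thm:main}: \emph{it is NP-hard to distinguish between}
\[ d(\Omega,\cJ_g)<\eps \qquad\text{\emph{and}}\qquad d(\Omega,\cJ_g)>\eps^{3/4}, \]
\emph{even if $\Omega$ is $i$ times a diagonally dominant integer matrix.} The corresponding statement for the inverse Jacobian problem is Corollary~\ref{coro:inverse}.

These results concern input with a tolerance, and we do not prove NP-hardness when the tolerance is zero. For that case we give in Section~\ref{sec:exact} a reduction from the problem of recognizing the lattice $\Z^g$, see Theorem~\ref{thm:exact}. None of this affects algorithms in a fixed genus, such as that of \cite{LS}.

\section{A cross-ratio formula for period matrices}\label{sec:formula}

Throughout, the constants $C_0,C_1,C_2$ and those implied by $O(\cdot)$ are absolute. In particular, they do not depend on the genus.

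Let $C$ be a curve of genus $g\geq2$ with a symplectic basis $a_j,b_j$ of $H_1(C,\Z)$, where $a_j\cdot b_k=\delta_{jk}$. Let $\omega_j$ be the holomorphic forms with $\int_{a_k}\omega_j=\delta_{jk}$, and put $\Omega_{jk}=\int_{b_k}\omega_j$ and $T=\im\Omega$. For a form $\eta$ of type $(1,0)$ or $(0,1)$ we write $\|\eta\|^2=\frac12|\int_C\eta\wedge\overline\eta|$, so that $\|\sum c_j\omega_j\|^2=\overline c\tp Tc$.

The \emph{modulus} of a flat cylinder is its height divided by its circumference. If an annulus of modulus $M$ in $C$ has core curve $\gamma$, then the Cauchy--Schwarz inequality on the annulus gives
\begin{equation}\label{eq:area}
M\Bigl|\int_\gamma\omega\Bigr|^2\leq \frac i2\int_{\text{annulus}}\omega\wedge\overline\omega\leq\|\omega\|^2
\end{equation}
for every holomorphic form $\omega$. Write the class of $\gamma$ as $\sum(\mu_ka_k+\nu_kb_k)$ and put $v=\mu+\Omega\nu$. Maximizing over $\omega$ we get $\overline v\tp T^{-1}v\leq 1/M$, and therefore
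\begin{equation}\label{eq:core}
\nu\tp T\nu\leq 1/M,\qquad\text{and}\qquad \mu\tp T^{-1}\mu\leq1/M\ \text{ if }\nu=0.
\end{equation}

We use two classical results. The first is a consequence of Koebe's distortion theorem.

\begin{theo}[{Koebe, see \cite[Section 1.3]{Pommerenke}}]\label{thm:koebe}
Let $F$ be an injective holomorphic function on the unit disc. Put $h=\log F$ if $F$ has no zero, and $h=\log(F(z)/z)$ if $F(0)=0$. Then $h'(z)=O(1)$ for $|z|\leq1/2$. \qed
\end{theo}

\begin{theo}[{Collar theorem, see \cite[Section 4.1]{Buser}}]\label{thm:collar}
There is an absolute constant $\ell_0>0$ with the following property. In the hyperbolic metric of $C$ there are at most $3g-3$ simple closed geodesics of length at most $\ell_0$, and they have pairwise disjoint annular neighbourhoods, called collars. The collar of such a geodesic of length $\ell$ has modulus at least $\pi/(2\ell)$ and at least $\pi/\ell-O(1)$. \qed
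\end{theo}

In the other direction, the annular cover of $C$ attached to a closed geodesic of length $\ell$ has modulus $\pi/\ell$. By Gr\"otzsch's inequality, the moduli $M_l$ of disjoint annuli whose cores are homotopic to this geodesic satisfy
\begin{equation}\label{eq:grotzsch}
\textstyle\sum_l M_l\leq\pi/\ell .
\end{equation}

We now describe curves by plumbing. Let $\varphi_j^\pm$, for $1\leq j\leq g$, be injective holomorphic maps from the unit disc to $\PP^1$ with pairwise disjoint images. Put $p_j=\varphi_j^+(0)$ and $q_j=\varphi_j^-(0)$, and let $0<|\kappa_j|<1$. For each $j$, remove the discs $\varphi_j^\pm(\{|z|<|\kappa_j|^{1/2}\})$ and glue their boundaries by identifying $\varphi_j^+(z)$ with $\varphi_j^-(\kappa_j/z)$. The result is a curve of genus $g$. Its \emph{$j$-th neck} is the annulus $|\kappa_j|<|z|<1$, which has the second coordinate $z'=\kappa_j/z$. We take for $a_j$ a positively oriented circle $|z|=\text{const}$ in this neck.

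Let $f_j$ be a M\"obius transformation with a zero at $p_j$ and a pole at $q_j$, and define
\begin{equation}\label{eq:rho}
\rho_{jk}=\frac{f_j(p_k)}{f_j(q_k)}=\frac{(p_k-p_j)(q_k-q_j)}{(p_k-q_j)(q_k-p_j)}\qquad (j\neq k).
\end{equation}
We also put $\rho_{jj}=\kappa_j\lambda_j$, where $\lambda_j=(f_j\circ\varphi_j^+)'(0)\cdot((1/f_j)\circ\varphi_j^-)'(0)$.

\begin{lemma}\label{lem:plumbing}
Assume $|\kappa_j|\leq\kappa\leq1/(16g)$ for all $j$. For every symplectic basis that extends $a_1,\dots,a_g$, the period matrix of the plumbed curve satisfies
\[ 2\pi i\,\Omega_{jk}\equiv\log\rho_{jk}+O(\sqrt{g\kappa})\pmod{2\pi i\Z}\qquad\text{for all }j,k. \]
\end{lemma}

\begin{proof}
Fix $j$. On the two discs of index $k$ we can write
\[ \log f_j(\varphi_k^+(z))=\delta_{jk}\log z+c_k^++h_k^+(z),\qquad
\log f_j(\varphi_k^-(z'))=-\delta_{jk}\log z'+c_k^-+h_k^-(z'), \]
with $h_k^\pm$ holomorphic and $h_k^\pm(0)=0$. By Theorem~\ref{thm:koebe}, the derivatives of $h_k^\pm$ are $O(1)$ on the disc of radius $1/2$.

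Fix a smooth function on $(0,\infty)$ that equals $0$ on $(0,1/2]$ and $1$ on $[2,\infty)$, and let $\chi$ be its value at $|z|/|\kappa_k|^{1/2}$. Define a smooth closed form $\alpha_j$ by $2\pi i\,\alpha_j=d\log f_j$ outside the necks, and by
\[ 2\pi i\,\alpha_j=\delta_{jk}\frac{dz}z+d\bigl(\chi\,h_k^+(z)+(1-\chi)\,h_k^-(z')\bigr) \]
in the $k$-th neck. Its $(0,1)$-part is supported on the union $U$ of the annuli $1/2\leq|z|/|\kappa_k|^{1/2}\leq2$, where $h_k^\pm=O(\sqrt\kappa)$. The $L^2$-norm of a 1-form is invariant under scaling, so $\|\alpha_j^{0,1}\|=O(\sqrt{g\kappa})$, and the restriction of $\alpha_j^{1,0}$ to $U$ has norm $O(1)$.

We have $\int_{a_k}\alpha_j=\delta_{jk}$. Modulo the $a_l$, the class $b_k$ is represented by a path that runs in the sphere from the disc around $q_k$ to the disc around $p_k$, and returns through the $k$-th neck. Hence
\[ 2\pi i\int_{b_k}\alpha_j\equiv c_k^+-c_k^-+\delta_{jk}\log\kappa_k\equiv\log\rho_{jk}\pmod{2\pi i\Z}. \]

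The closed form $\beta_k=\omega_k-\alpha_k$ has no $a$-periods. The bilinear relations give $\int\beta_k\wedge\overline{\beta_k}=0$, that is, $\|\beta_k^{1,0}\|=\|\alpha_k^{0,1}\|$. Thus the restriction of $\omega_k=\alpha_k^{1,0}+\beta_k^{1,0}$ to $U$ has norm $O(1)$. Using the bilinear relations once more, we obtain
\[ \int_{b_k}\alpha_j-\Omega_{jk}=\int_C\omega_k\wedge\alpha_j=\int_U\omega_k\wedge\alpha_j^{0,1}=O(\sqrt{g\kappa}).\qedhere \]
\end{proof}

It remains to recognize a plumbed curve from its period matrix.

\begin{theo}\label{thm:formula}
There is a constant $C_0$ such that the following holds. Let $\Omega\in\cJ_g$ and $Y\geq C_0g^2$, and assume that $T=\im\Omega$ satisfies
\begin{equation}\label{eq:dominant}
T_{jj}\geq Y\quad\text{for all }j,\qquad |T_{jk}|\leq\frac{\min(T_{jj},T_{kk})}{16g}\quad\text{for }j\neq k.
\end{equation}
Then there are $2g$ distinct points $p_j,q_j\in\PP^1$ whose cross-ratios \eqref{eq:rho} satisfy
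\[ 2\pi i\,\Omega_{jk}\equiv\log\rho_{jk}+O\bigl(\sqrt g\,e^{-Y/(3g)}\bigr)\pmod{2\pi i\Z}\qquad\text{for }j\neq k. \]
\end{theo}

\begin{proof}
Let $C$ be a curve with period matrix $\Omega$. Write $T=D+E$, where $D$ is the diagonal of $T$. By \eqref{eq:dominant}, the entries of $D^{-1}E$ are at most $1/(16g)$ in absolute value, and $D/2\leq T\leq2D$ as quadratic forms.

We first show that each class $a_j$ is the core of a long annulus. Put $\omega=\sum_k(T^{-1})_{jk}\,\omega_k$. The periods of $\im\omega$ are $0$ on $a_k$ and $\delta_{jk}$ on $b_k$, so integrating $\im\omega$ gives a map $u\colon C\to\R/\Z$. It has at most $2g-2$ critical values, hence some arc of length $1/(2g)$ contains none. In the flat metric $|\omega|$, the preimage of this arc is a disjoint union of cylinders of height $1/(2g)$. Orient their cores so that $\omega$ is positive along them. Together the cores form a level set of $u$, so the sum of their classes is $\pm a_j$. The sign is $+$, because $\int_{a_j}\omega=(T^{-1})_{jj}>0$. In particular, the circumferences add up to $(T^{-1})_{jj}\leq2/Y$.

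Consider one of these cylinders, with circumference $c$ and core class $\sum(\mu_ka_k+\nu_kb_k)$. Its modulus is $1/(2gc)\geq Y/(4g)$. By \eqref{eq:core} we have $\nu\tp T\nu\leq4g/Y$, which forces $\nu=0$. Put $y=T^{-1}\mu$, so that $y_j=c$ and $D^{-1}\mu=y+D^{-1}Ey$. As $\mu$ is an integer vector, \eqref{eq:core} gives
\[ \|y\|_1\leq2\|D^{-1}\mu\|_1\leq2\mu\tp D^{-1}\mu\leq4\mu\tp T^{-1}\mu\leq8gc. \]
It follows that
\[ \frac{\mu_j}{T_{jj}}\geq c-\frac{\|y\|_1}{16g}\geq\frac c2>0. \]
So every cylinder has $\mu_j\geq1$. These numbers add up to $1$, hence there is exactly one cylinder, and its core has class $a_j$.

By \eqref{eq:grotzsch}, the class $a_j$ contains a simple closed geodesic of length at most $4\pi g/Y\leq\ell_0$. By Theorem~\ref{thm:collar}, these $g$ geodesics have disjoint collars of modulus at least $Y/(8g)$. We identify the $j$-th collar with $\kappa_j<|z|<1$, where $0<\kappa_j\leq e^{-\pi Y/(4g)}$, in such a way that $a_j$ is positively oriented.

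Cut $C$ along the circles $|z|=\kappa_j^{1/2}$. Their classes are independent, so the result is connected and has genus $0$. Completing the two halves of each collar to unit discs, in the coordinates $z$ and $\kappa_j/z$, we obtain $\PP^1$ with $2g$ disjoint discs. The curve $C$ is recovered from it by plumbing, and Lemma~\ref{lem:plumbing} applies.
\end{proof}

\begin{rem}\label{rem:classical}
It is well known that the periods of a family of curves degenerating to a rational nodal curve tend to logarithms of cross-ratios, see Fay \cite[Chapter III]{Fay} and Mumford \cite[Chapter IIIb, \S5]{Mumford}. For fixed $g$, statements like Theorem~\ref{thm:formula} can be approached through the compactness of the moduli space of stable curves. That gives no bound on $Y$ in terms of $g$, and without such a bound the reduction below would not run in polynomial time.
\end{rem}

\section{The reduction}\label{sec:reduction}

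In this section we reduce the following form of bin packing to the Schottky problem. An instance consists of positive integers $m\geq2$, $B$ and $s_1,\dots,s_n$ with $\sum s_k=mB$. A \emph{packing} is a partition of $\{1,\dots,n\}$ into $m$ sets, on each of which the $s_k$ add up to $B$. The problem contains \textsc{3-Partition}, so we have the following.

\begin{theo}[{Garey--Johnson \cite[Section 4.2]{GJ}}]\label{thm:GJ}
It is NP-complete to decide whether a packing exists, even if $mB$ is bounded by a fixed polynomial in $n$. \qed
\end{theo}

The link with Section~\ref{sec:formula} is that cross-ratios measure overlaps of intervals. For $z\in\C^\times$ put $x(z)=-\log|z|$, and write $|I|$ for the length of an interval $I$.

\begin{lemma}\label{lem:intervals}
Let $p_j,q_j,p_k,q_k\in\C^\times$ be distinct. Assume that $I_j=[x(q_j),x(p_j)]$ and $I_k=[x(q_k),x(p_k)]$ are intervals of length at least $3$, and let $L$ be the smaller length. Then $|I_j\cap I_k|$ differs by $O(1)$ from the point of $[0,L]$ nearest to $-\log|\rho_{jk}|$.
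\end{lemma}

\begin{proof}
Call $z$ and $w$ \emph{close} if $|x(z)-x(w)|<1$, and write $x(z-w)=\min(x(z),x(w))+e(z,w)$. We always have $e(z,w)\geq-1$, and we have $e(z,w)\leq1$ unless $z$ and $w$ are close. By \eqref{eq:rho},
\[ -\log|\rho_{jk}|=|I_j\cap I_k|+e(p_j,p_k)+e(q_j,q_k)-e(p_k,q_j)-e(q_k,p_j). \]
If $p_j,p_k$ are close or $q_j,q_k$ are close, then neither of the last two pairs is close. In this case $|I_j\cap I_k|\geq L-1$ and $-\log|\rho_{jk}|\geq L-5$. If one of the last two pairs is close, then $|I_j\cap I_k|\leq1$ and $-\log|\rho_{jk}|\leq5$. In the remaining case the four error terms are at most $1$ in absolute value.
\end{proof}

We can now state the reduction. Let $C_1$ be a sufficiently large constant.

\begin{algorithm}\label{alg}\leavevmode
\begin{description}
\item[Input:] An instance $(m,B,s_1,\dots,s_n)$, and an integer $t\geq C_1(mB)^3$ divisible by $8n$.
\item[Output:] A matrix $\Omega=iT\in\HH_g$ with $T$ integral and $g=n+2m$, and a number $\eps>0$.
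\item[Steps:]
\end{description}
\begin{enumerate}
\item Name the $g$ indices as follows: the \emph{base} $0$, the \emph{frame} $F$, the \emph{walls} $W_1,\dots,W_{m-1}$, the \emph{rulers} $R_1,\dots,R_{m-1}$, and the \emph{items} $1,\dots,n$.
\item Put $\delta=1/(8n)$ and
\[ J_0=\R,\qquad J_F=[0,mB],\qquad J_{W_r}=[rB-\delta,rB+\delta],\qquad J_{R_r}=[-r,rB]. \]
\item Define $o_{jk}=o_{kj}$ for $j\neq k$ as follows. If neither index is an item, put $o_{jk}=|J_j\cap J_k|$. If $k$ is an item, put $o_{0k}=o_{Fk}=s_k-4\delta$, and $o_{jk}=0$ for all other $j$.
\item Put $T_{jk}=t\,o_{jk}$ for $j\neq k$, and
\[ T_{jj}=\begin{cases}t^2&\text{for the base, the frame and the walls,}\\ t^{22}&\text{for the items,}\\ t^{42}&\text{for the rulers.}\end{cases} \]
\item Return $\Omega=iT$ and $\eps=t^{-30}$.
\end{enumerate}
\end{algorithm}

We have $n\leq mB$, $g\leq3mB$ and $0\leq o_{jk}\leq2mB$. Let $D$ be the diagonal of $T$, and define a norm on matrices by
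\[ N(Z)^2=\sum_{j,k}\frac{|Z_{jk}|^2}{T_{jj}T_{kk}}. \]
Then $N(T-D)\leq 2gmB/t\leq1/10$, so $T$ is positive definite. The map $Z\mapsto D^{-1/2}ZD^{-1/2}$ is an isometry of $\HH_g$. Hence on the convex set $N(Z-iD)\leq1/2$ the length element $ds$ lies between $\frac23N(dZ)$ and $2N(dZ)$. For $\Omega'\in\HH_g$ it follows that
\begin{equation}\label{eq:metric}
\tfrac12N(\Omega'-\Omega)\leq d(\Omega,\Omega')\leq2N(\Omega'-\Omega)
\end{equation}
as soon as $N(\Omega'-\Omega)$ or $d(\Omega,\Omega')$ is at most $1/10$.

\begin{prop}\label{prop:yes}
If a packing exists, then $d(\Omega,\cJ_g)<\eps$.
\end{prop}

\begin{proof}
Divide $[(r-1)B,rB]$ into intervals whose lengths are the $s_k$ in the $r$-th set of the packing. Shorten each of them by $2\delta$ at both ends, and call the resulting intervals $J_1,\dots,J_n$. Then $|J_j\cap J_k|=o_{jk}$ for all $j\neq k$, except when one index is a ruler and the other an item. The endpoints of the intervals $J_k$ with $k\neq0$ are distinct multiples of $\delta$.

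Put $p_0=0$ and $q_0=\infty$. For $k\neq0$ and $J_k=[x,y]$, put $q_k=\pm e^{-2\pi tx}$ and $p_k=\pm e^{-2\pi ty}$, with the sign $-$ for the rulers and $+$ for all other indices. Then $\rho_{0k}=p_k/q_k$. For $j,k\neq0$, each difference in \eqref{eq:rho} equals its larger term up to a factor $1+O(e^{-t\delta})$. Suppose that $J_j$ starts before $J_k$. Up to such a factor, $\rho_{jk}$ equals $1$ if the intervals are disjoint, $p_k/q_k$ if $J_k\subset J_j$, and $-p_j/q_k$ otherwise. The last case occurs only if $j$ is a ruler and $k$ is the frame or a wall, and then $-p_j/q_k>0$. So in all cases
\[ \rho_{jk}=e^{-2\pi t|J_j\cap J_k|}\bigl(1+O(e^{-t\delta})\bigr). \]

For $k\neq0$ take $\varphi_k^+(z)=p_k(1+z/4)$ and $\varphi_k^-(z)=q_k(1+z/4)$. Take $\varphi_0^+(z)=e^{-4\pi tmB}z$ and $\varphi_0^-=1/\varphi_0^+$. These discs are disjoint, and $\log|\lambda_k|=O(tmB)$ for all $k$. Put $\kappa_k=e^{-2\pi T_{kk}}/\lambda_k$, so that $|\kappa_k|\leq e^{-t^2}$.

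Changing the $b$-cycles adds an arbitrary symmetric integer matrix to the period matrix. Therefore, by Lemma~\ref{lem:plumbing}, the plumbed curve has a period matrix $\Omega'$ with
\[ \Omega'_{kk}=iT_{kk}+O(e^{-t\delta}),\qquad \Omega'_{jk}=it\,|J_j\cap J_k|+O(e^{-t\delta})\quad(j\neq k). \]
Up to the error terms, $\Omega'$ differs from $\Omega$ only at the pairs formed by a ruler and an item. There the difference is at most $tmB$, while $\sqrt{T_{jj}T_{kk}}=t^{32}$. Since $t\delta\geq t^{2/3}/8$, we get
\[ N(\Omega'-\Omega)\leq gmB\,t^{-31}+O(ge^{-t\delta})<\tfrac12t^{-30}, \]
and we conclude by \eqref{eq:metric}.
\end{proof}

\begin{prop}\label{prop:no}
Let $\Omega'\in\cJ_g$ satisfy $d(\Omega,\Omega')\leq\eps^{3/4}$. Then a packing exists. Moreover, one can be found in polynomial time from the entries of $\im\Omega'$, given with absolute error at most $1$.
\end{prop}

\begin{proof}
Put $T'=\im\Omega'$. By \eqref{eq:metric} we have
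\[ |T'_{jk}-T_{jk}|\leq2t^{-45/2}\sqrt{T_{jj}T_{kk}}\qquad\text{for all }j,k. \]
Call a pair $j\neq k$ \emph{hidden} if it consists of two rulers, or of a ruler and an item, and \emph{visible} otherwise. For a visible pair we have $\sqrt{T_{jj}T_{kk}}\leq t^{22}$, hence $|T'_{jk}-T_{jk}|\leq1$. For a hidden pair the bound is at most $t^{-12}\min(T_{jj},T_{kk})$. Therefore $T'$ satisfies \eqref{eq:dominant} with $Y=t^2/2$, and Theorem~\ref{thm:formula} gives points $p_j,q_j$ with
\[ -\log|\rho_{jk}|=2\pi T'_{jk}+O(1)\qquad(j\neq k). \]

After a M\"obius transformation we have $p_0=0$ and $q_0=\infty$. For $k\neq0$ let $I_k$ be the interval $[x(q_k),x(p_k)]$, rescaled by the factor $1/(2\pi t)$. We write $\approx$ for equality up to $O(1/t)$, and note that $1/t$ is much smaller than $\delta$. From $\rho_{0k}=p_k/q_k$ we get $|I_k|\approx o_{0k}\geq\delta$. As $0\leq o_{jk}\leq\min(o_{0j},o_{0k})$, Lemma~\ref{lem:intervals} gives
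\begin{equation}\label{eq:overlap}
|I_j\cap I_k|\approx o_{jk}\qquad\text{for all visible pairs with }j,k\neq0.
\end{equation}

Translate the line so that the endpoints of $I_F$ are $\approx0$ and $\approx mB$. By \eqref{eq:overlap}, up to $O(1/t)$ the intervals of the walls and the items lie in $I_F$ and are pairwise disjoint.

We next locate the walls. The interval $I_{R_r}$ has length $\approx r+rB$, and it meets $I_F$ in length $\approx rB<mB$. So it sticks out of $I_F$ at exactly one end, and its other endpoint $z_r$ is $\approx rB$ or $\approx(m-r)B$. The interval $I_{W_r}$ has length $\approx2\delta$ and meets $I_{R_r}$ in length $\approx\delta$, so its midpoint is $\approx z_r$. Different walls are almost disjoint, hence they are centred at different multiples of $B$. There are $m-1$ walls, so each of the points $B,2B,\dots,(m-1)B$ is the centre of a wall, up to $O(1/t)$.

The interval of an item $k$ has length $\approx s_k-4\delta\geq1/2$ and is almost disjoint from the walls, so it contains none of these points. Up to $O(1/t)$, it therefore lies in one of the bins $[(r-1)B,rB]$. If $P$ is the set of items in a given bin, then
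\[ \sum_{k\in P}s_k\leq B+4n\delta+O(n^2/t)<B+1. \]
Thus each of the $m$ sums is at most $B$. They add up to $mB$, so the bins define a packing.

Finally, apply Lemma~\ref{lem:intervals} to a ruler $j$ and an item $k$. It gives $T'_{jk}\geq t/2-O(1)$ if the bin of $k$ is on the side covered by $I_j$, and $T'_{jk}\leq O(1)$ otherwise. Every boundary between two bins is the endpoint of a ruler. Hence two items $k,k'$ lie in the same bin if and only if $T'_{jk}$ and $T'_{jk'}$ lie on the same side of $t/4$ for every ruler $j$.
\end{proof}

\begin{theo}\label{thm:main}
The following problem is NP-hard. Given $g$, a positive definite symmetric matrix $T\in\Z^{g\times g}$ and a rational number $\eps\in(0,1)$, distinguish between
\[ d(iT,\cJ_g)<\eps\qquad\text{and}\qquad d(iT,\cJ_g)>\eps^{3/4}. \]
For every fixed $k$, it is NP-hard to approximate $d(iT,\cJ_g)$ within a factor $2^{g^k}$. It is NP-hard to approximate it within a factor $g^k$ even if the entries of $T$ are bounded by a polynomial in $g$.
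\end{theo}

\begin{proof}
Algorithm~\ref{alg} runs in time polynomial in $mB$ and $\log t$. If there is a packing, then $d(\Omega,\cJ_g)<\eps$ by Proposition~\ref{prop:yes}. Suppose that there is none. The proof of Proposition~\ref{prop:no} is unchanged if $\eps^{3/4}$ is replaced by $2\eps^{3/4}$, so $d(\Omega,\cJ_g)\geq 2\eps^{3/4}$. The first statement now follows from Theorem~\ref{thm:GJ}.

The ratio of the two thresholds is $t^{15/2}$. For the second statement we take $t\geq2^{g^k}$ with polynomially many digits, and for the third we take $t\geq g^k$ polynomially bounded.
\end{proof}

\begin{coro}\label{coro:inverse}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm solves the following inverse Jacobian problem. Given $\Omega\in\HH_g$ with entries in $\Z[i]$ and a rational $\eps\in(0,1)$, with the promise that $d(\Omega,\cJ_g)<\eps$, return a curve together with a period matrix $\Omega'$ of it that satisfies $d(\Omega,\Omega')\leq\eps^{3/4}$. This holds for any encoding of the curve, and even if the entries of $\Omega'$ are only required up to an absolute error $1$.
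\end{coro}

\begin{proof}
Run such an algorithm, for its polynomial number of steps, on the output of Algorithm~\ref{alg}. Apply the procedure of Proposition~\ref{prop:no} to the result, and check whether it produces a packing. By Propositions~\ref{prop:yes} and~\ref{prop:no}, it does so if and only if a packing exists.
\end{proof}

\begin{rem}
The use of \textsc{3-Partition} for problems about intervals with prescribed lengths is standard, see for instance Pe'er--Shamir \cite{PS}. The point here is that, although every entry of $\Omega$ is prescribed, the invariant metric gives a very small weight to the entries that would reveal the packing, and a larger weight to those that enforce it.
\end{rem}

\section{Exact input and CM examples}\label{sec:exact}

Let $Q\in\Z^{g\times g}$ be symmetric and positive definite of determinant $1$. The problem of \emph{recognizing $\Z^g$} asks whether $Q=U\tp U$ for some $U\in\GL(g,\Z)$. We know of no polynomial-time algorithm for it, and it has been proposed as a basis for cryptography \cite{BGPS,DvW}.

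For a positive integer $Y$, the matrix $iYQ$ defines a principal polarization on the $g$-th power of the CM elliptic curve $\C/(\Z+iY\Z)$. The next result shows that deciding whether such a CM point lies in the closure of $\cJ_g$ is at least as hard as recognizing $\Z^g$.

\begin{theo}\label{thm:exact}
There is a constant $C_2$ such that the following holds. Let $K\geq C_2$ be an integer that bounds $g$ and the operator norms of $Q$ and $Q^{-1}$, and put $Y=K^{22}$. If $Q=U\tp U$ with $U\in\GL(g,\Z)$, then $d(iYQ,\cJ_g)=0$. Otherwise $d(iYQ,\cJ_g)\geq K^{-4}$.
\end{theo}

\begin{proof}
In the first case $iYQ$ is equivalent under $\Sp(2g,\Z)$ to a diagonal matrix, and products of elliptic curves are limits of Jacobians \cite[Chapter III]{Fay}.

Now let $C$ be a curve with a period matrix $\Omega$ such that $d(iYQ,\Omega)<K^{-4}$, and put $T=\im\Omega$. We must show that $Q=U\tp U$. For a real vector $x\neq0$, the function $Z\mapsto\log(x\tp(\im Z)x)$ is $1$-Lipschitz on $\HH_g$, so
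\begin{equation}\label{eq:TQ}
x\tp Tx=\bigl(1+O(K^{-4})\bigr)\,Y\,x\tp Qx.
\end{equation}
Call a simple closed geodesic $\gamma$ \emph{short} if its length $\ell_\gamma$ is at most $\pi/\sqrt Y$. By Theorem~\ref{thm:collar} and \eqref{eq:core}, its class is a combination of the $a_k$, and we denote its vector of coefficients also by $\gamma\in\Z^g$. Put
\[ S=\sum_{\gamma\text{ short}}\frac\pi{\ell_\gamma}\,\gamma\gamma\tp. \]

We first compare $S$ with $T$. Let $\nu$ be a standard basis vector or a sum of two of them. Put $\omega=\sum_k(T^{-1}\nu)_k\,\omega_k$, and
\[ A=\|\omega\|^2=\nu\tp T^{-1}\nu=O(K/Y),\qquad
A'=\sum_{\gamma\text{ short}}\frac\pi{\ell_\gamma}\Bigl(\int_\gamma\omega\Bigr)^2=\nu\tp T^{-1}ST^{-1}\nu. \]
Applying \eqref{eq:area} to the disjoint collars gives $A\geq(1-O(Y^{-1/2}))A'$.

The periods of $\im\omega$ are integers, so the horizontal leaves of $\omega$ lie in the level sets of a map $C\to\R/\Z$. Each regular level set has total length $A$. Removing the leaves through the zeros of $\omega$ leaves $O(g)$ flat cylinders, each of circumference at most $A$. Those of modulus less than $\sqrt Y$ have total area $O(g\sqrt YA^2)$. By \eqref{eq:grotzsch}, the others are homotopic to short geodesics and have total area at most $A'$. We conclude that $A'-A=O(K^3Y^{-3/2})$.

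By polarization, the same bound holds for the entries of $T^{-1}(S-T)T^{-1}$. So $S-T$ has operator norm $O(K^6Y^{1/2})$. Together with \eqref{eq:TQ}, this gives
\begin{equation}\label{eq:SQ}
\bigl|x\tp(S/Y)x'-x\tp Qx'\bigr|=O(K^{-4})\,(x\tp Qx)^{1/2}\,({x'}\tp Qx')^{1/2}\qquad(x,x'\in\R^g).
\end{equation}

Let $\Gamma$ be the dual graph of the system of short geodesics. The natural map $H_1(C,\Z)\to H_1(\Gamma,\Z)$ is surjective. It kills the $a_k$, and it sends $\sum x_kb_k$ to the cycle with coefficient $\gamma\tp x$ on the suitably oriented edge $\gamma$. As $S$ is positive definite, it identifies $\Z^g$ with $H_1(\Gamma,\Z)$.

Contract the edges with $\gamma=0$, and all but one edge in each set of edges that have the same nonzero vector up to sign. This does not change $H_1$, and the new graph is 3-edge-connected. We can write $S/Y=\sum_ew_e\gamma_e\gamma_e\tp$, where $e$ runs over its at most $3g-3$ edges and $w_e>0$. Taking a standard basis vector $x=x'$ with $\gamma_e\tp x\neq0$ in \eqref{eq:SQ} shows that $w_e\leq2K$. Hence every circuit $x$ of the graph satisfies $x\tp Qx=O(K^2)$, and for any two circuits the left side of \eqref{eq:SQ} is $O(K^{-2})$.

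For every edge $e$ there are circuits $x,x'$ whose only common edge is $e$. This is clear for a loop, and follows from Menger's theorem otherwise. Then $x\tp(S/Y)x'=\pm w_e$, so $w_e$ lies within $O(K^{-2})$ of an integer $n_e\geq0$. The integral forms $Q$ and $\sum n_e\gamma_e\gamma_e\tp$ now differ by $O(K^{-1})$ on any two circuits. Circuits generate $\Z^g$, so the two forms are equal.

By the Cauchy--Binet formula,
\[ 1=\det Q=\sum_{X}\det(\gamma_e:e\in X)^2\prod_{e\in X}n_e, \]
where $X$ runs over the sets of $g$ edges. Exactly one set $X$ contributes. Its vectors form a basis of $\Z^g$, and $n_e=1$ for $e\in X$. An edge outside $X$ with $n_e>0$ could be exchanged into $X$ to give a second nonzero term, so there is none. Thus $Q=\sum_{e\in X}\gamma_e\gamma_e\tp=U\tp U$, where $U\in\GL(g,\Z)$ has rows $\gamma_e\tp$.
\end{proof}

\begin{rem}
Estimate \eqref{eq:SQ} is a quantitative form of the known fact that the limits of period matrices of curves are described by the cycle lattices of metric graphs, see \cite{BMV}. Theorems~\ref{thm:main} and~\ref{thm:exact} exhibit two different obstacles. In the latter, the difficulty is to find a good basis of the period lattice. In the former, a nearly orthogonal basis is given, and the difficulty lies in the shape of the Jacobian locus.
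\end{rem}

\end{document}
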